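\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{interpretation}{Interpretation}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hW}{\widehat W}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\cav}{cav}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Bin}{Bin}

\title{Distributionally robust inventory control under linear forecasts,\\ with general costs and supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xin and Goldberg solved the distributionally robust multi-stage newsvendor problem in which demand may be any martingale on $[0,U]$ and unit costs are constant. They found that the worst case is sudden obsolescence. They left open time-varying costs, a positive lower bound $L$ on demand, and forecasts of the form $\E[D_{t+1}\mid D_1,\dots,D_t]=a_tD_t+c_t$.

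We solve the problem with all three features at once, for every horizon, every initial inventory and all $a_t\ge0$. The optimal policy, the value and a worst-case distribution are given by an exact finite recursion. For martingale demand, the general form of obsolescence is that demand stops moving while the manager is overstocked.

We then derive closed forms in three settings. For martingales on $[0,U]$, the obsolescence solution holds in all states if and only if the backorder and holding costs satisfy $b_{t+1}\le b_t+h_t$. For martingales on $[L,U]$ with constant costs, a binomial formula holds in all states if and only if $L\ge hU/(b+2h)$. For mean-reverting demand on $[0,U]$, we solve the discounted infinite-horizon problem. Finally, we show that any fixed $L>0$ reduces the minimax cost of the martingale model from order $T$ to order $\sqrt T$, and we find the constant.
\end{abstract}

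\section{Introduction and literature review}
\subsection{Introduction}
An inventory manager usually has a forecast of the next demand, and little reliable knowledge of the distribution of the forecast error. The minimax approach of Scarf \cite{Scarf} is suited to this situation: one guards against every distribution consistent with what is known. When the constraints are placed on conditional distributions, the multi-stage problem can be written as a robust dynamic program (DP) \cite{Iyengar,NE,KSS}. Explicit solutions of such programs are rare.

Shapiro \cite{Shapiro} gave one for independent demands with known mean and support. Xin and Goldberg \cite{XG} gave one for dependent demands. In their model demand may be any martingale on $[0,U]$ with a given mean. They computed the optimal policy in closed form, and showed that in the worst case demand climbs until it either reaches $U$ or drops to zero for good.

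Their analysis rests on three assumptions: unit costs are constant, demand can fall to zero, and the forecast equals the last demand. They showed by example that the obsolescence structure can fail without either of the first two. They also proposed general time-dependent linear conditional expectations as their first direction for future research. This leaves the following question.

\begin{question}\label{q1}
Can the minimax problem be solved for arbitrary costs, arbitrary bounded supports and forecasts $a_tD_t+c_t$? What takes the place of obsolescence, and when does obsolescence survive?
\end{question}

\subsection{Additional literature review}
The closest later work that we know of is by Leng, Long, Ran and Xie \cite{LLRX}. They add an automatic recovery mechanism to the martingale model, keeping the support $[0,U]$ and constant unit costs. They obtain explicit finite-horizon policies under a condition on the shortage penalty, and two-period solutions and approximations without it. They also consider sub- and supermartingales. We do not treat recovery or one-sided constraints on the mean.

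We borrow several tools. Iterated concave envelopes are a standard route to martingale inequalities \cite{BN}. Taking a Fenchel transform in the mean is De Meyer's method for repeated games \cite{DM96}. He also used duality to explain the theorem of Mertens and Zamir \cite{MZ} that the maximal variation of a bounded martingale grows like $\sqrt T$ times a normal density \cite{DM98}. If stock could be discarded for free, our martingale problem would be a maximal variation problem, and the expression (\ref{walk}) below and its normal limit are what that theory gives. The new point here is the effect of being unable to discard stock. We also use Topkis's theory of submodular functions \cite{Topkis}. Our key step, Lemma \ref{early}, is related in spirit to the fact that a convex function of the time average of a martingale is maximized by moving early, which is familiar from robust bounds for Asian options \cite{Stebegg,CK}.

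\subsection{Our contributions}
We answer Question \ref{q1} for all $a_t\ge0$.

First, we solve the general model by a finite recursion (Theorem \ref{general}), with no relation assumed among the positive unit costs. For martingale demand it reduces to a single scalar equation (Theorem \ref{mart}). The proof does not guess the value function, as \cite{XG} does. It uses submodularity to show that nature gains nothing by delaying a random move while the manager is overstocked.

Second, we give three closed forms (Theorems \ref{obs}--\ref{ar}). The first contains the policy and value of \cite{XG}, and identifies the exact condition on the costs under which their structure persists. The second covers a positive lower bound, with a threshold that is sharp for constant costs. The third covers the stationary first-order autoregressive forecast.

Third, we show that the linear growth of the cost found in \cite{XG} depends on zero being a possible demand. With a small lower bound $L$, the cost first grows linearly in $T$, then levels off at order $1/L$, and finally grows like $\sqrt T$ (Theorem \ref{asym} and Corollary \ref{regimes}).

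Fourth, we mark two limits of the theory. Theorem \ref{general} is false for negative slopes, and computing the exact value for general costs is NP-hard.

\subsection{Outline of paper}
Section \ref{secmain} reviews the result of \cite{XG}, defines our model and states our results. Section \ref{secgen} proves the general solution, Section \ref{secclosed} the closed forms, and Section \ref{secasym} the asymptotics. Section \ref{secconc} concludes. Routine proofs are in the Technical Appendix, Section \ref{secapp}.

\section{Main results}\label{secmain}
\subsection{The stationary martingale-demand model}
In \cite{XG} the holding cost is $1$, the backorder cost is $b$, and demand is any martingale on $[0,U]$ with mean $\mu$. All quantities there are rational. Put $A^{n}_j=U\prod_{k=j+1}^{n-1}\frac{k}{b+k}$ for $-1\le j\le n-1$.

\begin{theorem}[\cite{XG}]\label{xg}
If $n$ periods remain and the current conditional mean lies in $(A^{n+1}_{j-1},A^{n+1}_j]$, where $0\le j\le n$, it is optimal to order up to $\frac jnA^{n+1}_j$. Against this policy, for any initial inventory in $[0,U]$, there is a worst-case distribution under which each demand is either zero or at least the stock on hand.
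\end{theorem}

We will recover this result rather than use it.

\subsection{The linear-forecast model}
Fix a horizon $T$. In period $t$ the unit backorder and holding costs are $b_t,h_t>0$, and demand lies in $I_t=[L_t,U_t]$, where $0\le L_t<U_t$. The forecasts are
\[
m_t(d)=a_td+c_t,\qquad a_t\ge0,\qquad m_t(I_t)\subseteq I_{t+1}.
\]
The inclusion only rules out demands that have no feasible continuation. By convention $I_{T+1}=I_T$ and $m_T(d)=d$. Write $D_{[t]}=(D_1,\dots,D_t)$. Given $\mu\in I_1$, let $\mathbf{LIN}$ be the set of Borel laws on $\prod_{t\le T}I_t$ with $\E D_1=\mu$ and $\E[D_{t+1}\mid D_{[t]}]=m_t(D_t)$ for $t<T$. Put $\mu_1=\mu$ and $\mu_{t+1}=m_t(D_t)$.

A policy $\pi$ chooses the post-order level $x_t$ as a Borel function of $D_{[t-1]}$, subject to $x_t\ge y_t$. Here $y_1=x_0\in\R$ is the initial inventory and $y_{t+1}=x_t-D_t$. With $C_t(x,d)=b_t(d-x)_++h_t(x-d)_+$, the problem is
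\begin{equation}\label{problem}
\inf_\pi\ \sup_{Q\in\mathbf{LIN}}\ \E_Q\sum_{t=1}^TC_t(x_t,D_t).
\end{equation}

We need some notation from convex analysis \cite{Rock}. For a bounded upper semicontinuous function $\varphi$ on a compact interval $I$, let $\cav\varphi$ be its least concave majorant, and let $\varphi^*(z)=\max_{d\in I}\{zd+\varphi(d)\}$. Then $\cav\varphi$ is continuous, $(\cav\varphi)^*=\varphi^*$, and
\begin{equation}\label{cav}
\cav\varphi(\mu)=\inf_{z\in\R}\{\varphi^*(z)-z\mu\}=\max\{\E\varphi(D):D\in I,\ \E D=\mu\}.
\end{equation}
The maximum is attained by a law with at most two atoms. Call $d$ a \emph{vertex} of a concave function on $I$ if $d$ is an endpoint of $I$, or if the function is affine on no neighborhood of $d$. At every vertex of $\cav\varphi$ we have $\cav\varphi=\varphi$. Piecewise linear functions have finitely many pieces, and a prime on such a concave function denotes its left derivative (its right derivative at the left endpoint). Empty sums are $0$ and empty products are $1$.

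The DP for (\ref{problem}) starts from $V_{T+1}=W_{T+1}=0$ and reads
\begin{align*}
f_t(x,d)&=C_t(x,d)+V_{t+1}(x-d,m_t(d)), & g_t(x,\cdot)&=\cav f_t(x,\cdot),\\
V_t(y,\mu)&=\min_{x\ge y}g_t(x,\mu), & W_t(\mu)&=\min_{x\in\R}g_t(x,\mu).
\end{align*}
Put $\hW_t=W_{t+1}\circ m_t$, a function on $I_t$. We say that the manager is \emph{overstocked} in period $t$ if $V_t(y_t,\mu_t)>W_t(\mu_t)$, that is, if she would gain by discarding stock. The following lemma is proved in the Technical Appendix.

\begin{lemma}\label{dp}
The functions $g_t$ and $V_t$ are continuous, convex in their first argument and concave in their second. All minimizers of $g_t(\cdot,\mu)$ lie in $I_t$. The function $V_t$ is nondecreasing in $y$, and $V_t(y,\cdot)=W_t\ge\hW_t$ for $y\le L_t$. The value of (\ref{problem}) is $V_1(x_0,\mu)$. A policy that attains the minima in the DP is optimal, and a law whose conditional distributions attain $g_t(x_t,\mu_t)$ is a worst case against it.
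\end{lemma}

\subsection{Main results}
\paragraph{The general solution.}
Let $m_{t,s}=m_{s-1}\circ\cdots\circ m_t$, with $m_{t,t}(d)=d$. For $t\le s\le T$, define
\[
\rho_{t,s}(x,d)=\sum_{r=t}^sh_r\Big(x-\sum_{j=t}^rm_{t,j}(d)\Big)+W_{s+1}(m_{t,s+1}(d)).
\]
This is the cost of a simple scenario: $D_t=d$, demand then follows its forecast through period $s$ and is served from the stock $x$, and afterwards the problem starts afresh. Define also
\[
\rho_t(x,d)=\begin{cases}\max_{t\le s\le T}\rho_{t,s}(x,d)&\text{if }L_t<d<U_t,\\
h_t(x-d)+V_{t+1}(x-d,m_t(d))&\text{if }d\in\{L_t,U_t\},\end{cases}
\]
and $R_t(x,z)=\sup_{d\in I_t}\{zd+\rho_t(x,d)\}$. Let $\cG_t\subseteq I_t$ be the set of all vertices of the functions $W_{s+1}\circ m_{t,s+1}$, $t\le s\le T$. It does not depend on the inventory level.

\begin{theorem}\label{general}
The following hold for every $t\le T$.
\begin{enumerate}[(a)]
\item \emph{Value.} The functions $W_t$ and $V_t(\cdot,\mu)$ are piecewise linear. The set $\cG_t$ is finite, and the suprema defining $R_t$ and $\hW_t^*$ are attained on it. For each $z\in\R$ the equation
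\begin{equation}\label{root}
R_t(x,z)=\hW_t^*(z+b_t)-b_tx
\end{equation}
has a unique root $x=\beta_t(z)$. If $v_t(z)$ denotes the common value of the two sides, then $v_t=W_t^*$ and
\[
W_t(\mu)=\min_z\{v_t(z)-z\mu\},\qquad V_t(y,\mu)=\min_z\big\{\max\big(v_t(z),R_t(y,z)\big)-z\mu\big\}.
\]
\item \emph{Policy.} The function $\chi_t(\mu)=\beta_t(-W_t'(\mu))$ is a nondecreasing step function, and the policy $\pi^*$ given by $x_t=\max(y_t,\chi_t(\mu_t))$ is optimal.
\item \emph{Worst case.} The function $g_t(x,\cdot)$ is the upper concave hull of the points
\[
\Big(d,\ \max\big\{b_t(d-x)+\hW_t(d),\ \rho_t(x,d)\big\}\Big),\qquad d\in\cG_t.
\]
Let $Q^*$ draw $D_t$, with conditional mean $\mu_t$, from the two vertices of $g_t(x_t,\cdot)$ adjacent to $\mu_t$, and set $D_t=\mu_t$ if $\mu_t$ is a vertex. Then $Q^*$ is a worst case against $\pi^*$. Under $(\pi^*,Q^*)$, if $L_t<D_t<U_t$ and the manager is overstocked in period $t+1$, then $D_{t+1}=m_t(D_t)$.
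\end{enumerate}
\end{theorem}

Step $t$ of this recursion uses only piecewise linear functions of one variable, namely $W_{t+1},\dots,W_T$, $V_{t+1}(\cdot,m_t(L_t))$ and $V_{t+1}(\cdot,m_t(U_t))$. For martingale demand the last two are not needed. Put
\[
H_{t,s}=\sum_{r=t}^sh_r,\qquad K_{t,s}=\sum_{r=t}^s(r-t+1)h_r .
\]

\begin{theorem}\label{mart}
Suppose $I_t=[L,U]$ and $m_t(d)=d$ for all $t$. Then, starting from $v_{T+1}(z)=\max(Lz,Uz)$,
\begin{align}
v_t(z)&=\max_{t\le s\le T}\frac{H_{t,s}\,v_{t+1}(z+b_t)+b_t\,v_{s+1}(z-K_{t,s})}{b_t+H_{t,s}},\label{rec}\\
\beta_t(z)&=\min_{t\le s\le T}\frac{v_{t+1}(z+b_t)-v_{s+1}(z-K_{t,s})}{b_t+H_{t,s}}.\label{beta}
\end{align}
The value of (\ref{problem}) is $\min_z\max_{0\le s\le T}\{H_{1,s}x_0+v_{s+1}(z-K_{1,s})-z\mu\}$. Under $(\pi^*,Q^*)$, $D_{t+1}=D_t$ whenever the manager is overstocked in period $t+1$.
\end{theorem}

\begin{interpretation}
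The scenario to guard against is a slump: demand falls to some level and stays there until the excess stock is worked off. Obsolescence is a slump at level zero.
\end{interpretation}

\paragraph{Closed forms.}
We first determine when obsolescence is the only slump that matters. We allow the forecast to decay geometrically. Write $H_t=H_{t,T}$, so that $H_{T+1}=0$.

\begin{theorem}\label{obs}
Suppose $I_t=[0,U]$ and $m_t(d)=a_td$ with $0<a_t\le1$, and that
\begin{equation}\label{cond}
b_{t+1}\le b_t+h_t\qquad\text{for all }t<T.
\end{equation}
Given $t$ and $\mu\in(0,U]$, put $\nu_t=\mu$, $d_s=\min\{U,(1+b_s/H_s)\nu_s\}$ and $\nu_{s+1}=a_sd_s$ for $t\le s\le T$. Let $\tau$ be the first $s$ with $(1+b_s/H_s)\nu_s>U$, or $T+1$ if there is none. Then
\begin{equation}\label{product}
\chi_t(\mu)=U\prod_{s=t}^{\tau-1}\frac{H_{s+1}}{b_s+H_s},\qquad
W_t(\mu)=\sum_{s=t}^Tm_{t,s}(\mu)\,H_s\Big(\frac{d_s}{\nu_s}-1\Big).
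\end{equation}
If $x_0\le U$, each demand under $(\pi^*,Q^*)$ is either zero or at least the stock on hand. If $x_0\le\chi_1(\mu)$, then $\pi^*$ forms a saddle point with the law in $\mathbf{LIN}$ under which $D_s\in\{0,d_s\}$ for all $s$, where the $d_s$ are computed from $t=1$.

Conversely, suppose all $a_t=1$ and (\ref{cond}) fails, and let $t$ be the last index at which it does. Then $W_t(\mu)$ exceeds the expression in (\ref{product}) for some $\mu$.
\end{theorem}

Theorem \ref{xg} is the case $a_t=h_t=1$, $b_t=b$. Indeed, with $n=H_t$ and $j=H_\tau$, we have $\mu\in(A_{j-1}^{n+1},A_j^{n+1}]$ and $\chi_t(\mu)=U\prod_{k=j+1}^n\frac{k-1}{b+k}=\frac jnA_j^{n+1}$.

At the other extreme, slumps play no part in $W_t$. Put $e_t=b_t+h_t$ and $q_t=h_t/e_t$. Let $B_1,B_2,\dots$ be independent Bernoulli variables with means $q_t$, and put $\xi_t=e_tB_t-h_t$, which has mean zero. For an integrable $X$ with quantile function $F_X^{-1}$, let
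\begin{equation}\label{tail}
\cI_p(X)=\int_{1-p}^1F_X^{-1}(u)\,du=\inf_z\{\E(X+z)_+-pz\},
\end{equation}
where the second expression is the formula of \cite{RU}. It shows that $\cI_p$ is subadditive. In what follows $p=(\mu-L)/(U-L)$.

\begin{theorem}\label{low}
In the setting of Theorem \ref{mart}, suppose that
\begin{equation}\label{condL}
\frac{L}{U-L}\ge1-\frac{b_{t+1}}{\max(e_t,e_{t+1})}\qquad\text{for all }t<T,
\end{equation}
which holds for all costs if $U\le2L$. Then
\begin{equation}\label{walk}
W_t(\mu)=(U-L)\,\cI_p(\xi_t+\dots+\xi_T).
\end{equation}
For constant costs $b,h$ and $T\ge2$, condition (\ref{condL}) reads $L\ge hU/(b+2h)$, and it is necessary for (\ref{walk}) to hold at $t=1$ for all $\mu$. When it holds, with $q=h/(b+h)$ and $n=T-t+1$,
\[
\chi_t(\mu)=L+(U-L)\,\pr\big(\Bin(n-1,q)\ge k\big),\qquad k=\max\{j\le n:\pr(\Bin(n,q)\ge j)\ge p\}.
\]
\end{theorem}

For example, when $b=9h$ the binomial formula applies as soon as $L\ge U/11$.

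Our third closed form concerns mean reversion, under which zero demand is no longer absorbing. Here we take $T=\infty$ in (\ref{problem}).

\begin{theorem}\label{ar}
Suppose $I_t=[0,U]$ and $m_t(d)=ad+c$, with $a,c>0$ and $aU+c\le U$. Let $h_t=\gamma^{t-1}$ and $b_t=\gamma^{t-1}b$ with $0<\gamma<1$. Let $x_0\le U$, and let $\mu=aD_0+c$ for a given $D_0\in[0,U]$. Put $\alpha=a(1+(1-\gamma)b)$.

If $\alpha U+(1+b)c\le U$, it is optimal always to order up to $0$. Otherwise the sequence
\[
P_0=U,\qquad P_{j+1}=\big(P_j-(1+b)c\big)/\alpha
\]
decreases and becomes negative, and it is optimal to order up to $(\gamma a)^jP_j$ in period $t$ when $P_{j+1}<D_{t-1}\le P_j$.
\end{theorem}

\paragraph{Long horizons.}
Let $\Opt^T(L,U,\mu)$ be the value of (\ref{problem}) for martingale demand on $[L,U]$, with $h_t=1$, $b_t=b$ and $x_0=0$. Put $S_n=\xi_1+\dots+\xi_n$. The next result holds for every positive $L$, including those below the threshold of Theorem \ref{low}.

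\begin{theorem}\label{asym}
Let $L>0$, $\Lambda=(U-L)/L$ and $n_0=\lceil\Lambda\rceil+\lceil\Lambda/b\rceil$. Let $\zeta$ be uniform on $[-\Lambda/2,\Lambda/2]$ and independent of the $\xi_t$. For all $T$,
\[
(U-L)\cI_p(S_T)\le\Opt^T(L,U,\mu)\le(U-L)\cI_p(S_T+\zeta)\le(U-L)\cI_p(S_T)+\frac{(\mu-L)(U-\mu)}{2L}.
\]
For $T\ge n_0$, moreover, $\Opt^T(L,U,\mu)\ge(U-L)\cI_p(S_{T-n_0}+\zeta)-Lb^2/2$.
\end{theorem}

\begin{corollary}\label{regimes}
Fix $b$, $U$ and $\mu\in(0,U)$. Let $T\to\infty$, and let $L=L(T)$ converge to a limit in $[0,\mu)$. With $\Phi$ the standard normal distribution function,
\[
\Opt^T(L,U,\mu)\sim\begin{cases}
Tb\mu\big(1-(\mu/U)^{1/b}\big)&\text{if }LT\to0,\\[2pt]
\mu(U-\mu)/(2L)&\text{if }LT\to\infty\text{ and }L\sqrt T\to0,\\[2pt]
(U-L)\sqrt{bT}\;\Phi'(\Phi^{-1}(p))&\text{if }L\sqrt T\to\infty.
\end{cases}
\]
\end{corollary}

For $L=0$ the first line is due to \cite{XG}, where it yields a positive limit for the ratio between the martingale and independent minimax costs. The independent model costs $T\min\{b(\mu-L),U-\mu\}$, so for every fixed $L>0$ that ratio tends to zero.

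\paragraph{Limits of the theory.}
The following two observations are proved in the Technical Appendix.

\begin{observation}\label{negative}
The assumption $a_t\ge0$ cannot be dropped from Theorem \ref{general}. For every $a_1\in[-1,0)$ there is a two-period instance whose value is strictly concave in $\mu$ on an interval. For such $\mu$, in the worst case against the optimal policy, $D_1$ is interior, the manager is overstocked in period $2$, and $D_2$ is not determined by $D_1$.
\end{observation}

\begin{observation}\label{hard}
Computing the value of (\ref{problem}) exactly is NP-hard, already for martingale demand on $[1,2]$ with integer costs $b_t=h_t$.
\end{observation}

So no efficiently computable formula covers all costs unless $\mathrm P=\mathrm{NP}$. With constant costs, by contrast, (\ref{rec}) evaluates $v_1(z)$ in polynomially many arithmetic operations for every $L$. It visits only the arguments $z+ib-jh$ with $0\le i\le T$ and $0\le j\le T^2$.

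\section{Proof of Theorems \ref{general} and \ref{mart}}\label{secgen}
Define
\[
r_t(x,d)=h_t(x-d)+V_{t+1}(x-d,m_t(d)),\qquad r_t^*(x,z)=r_t(x,\cdot)^*(z),\qquad G_t(x,z)=f_t(x,\cdot)^*(z).
\]
A function $\varphi$ is submodular if $\varphi(u)+\varphi(u')\ge\varphi(u\vee u')+\varphi(u\wedge u')$. We use the following result \cite[Theorem 2.7.6]{Topkis}: if $\varphi$ is submodular on a sublattice of $\R^{k+1}$, then its infimum over one coordinate, if finite, is submodular in the others.

\begin{lemma}\label{sub}
The functions $f_t$, $G_t$, $g_t$ and $V_t$ are submodular.
\end{lemma}
\begin{proof}
We use backward induction, starting from $V_{T+1}=0$. For $x'>x$, the difference $V_{t+1}(x'-d,m_t(d))-V_{t+1}(x-d,m_t(d))$ is nonincreasing in $d$, because $V_{t+1}$ is submodular and convex in $y$, and $a_t\ge0$. Since $C_t$ is a convex function of $x-d$, it follows that $f_t$ is submodular.

Hence $-zd-f_t(-x,d)$ is submodular in $(x,z,d)$. Minimizing over $d$ shows that $-G_t(-x,z)$ is submodular, and therefore so is $G_t$. Then $G_t(x,z)-z\mu$ is submodular in $(x,\mu,z)$, and its infimum over $z$ is $g_t(x,\mu)$ by (\ref{cav}). Finally, $V_t$ is obtained by minimizing $g_t$ over $x$ on the sublattice $\{(y,\mu,x):x\ge y\}$.
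\end{proof}

Next we separate understocking from overstocking.

\begin{lemma}\label{split}
We have
\begin{equation}\label{G}
G_t(x,z)=\max\{\hW_t^*(z+b_t)-b_tx,\ r_t^*(x,z)\}.
\end{equation}
The two terms are equal at exactly one $x$. This is the unique minimizer of $G_t(\cdot,z)$, and the minimum is $W_t^*(z)$. Moreover,
\begin{equation}\label{stop}
V_t(y,\cdot)^*(z)=\max\{W_t^*(z),r_t^*(y,z)\},\qquad V_t(y,\cdot)=\cav\max\{W_t,r_t(y,\cdot)\}.
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{dp}, $V_{t+1}(x-d,m_t(d))\ge\hW_t(d)$, with equality when $d\ge x$. Hence $f_t(x,d)=\max\{b_t(d-x)+\hW_t(d),r_t(x,d)\}$, which gives (\ref{G}). Both terms in (\ref{G}) are continuous in $x$. The first has slope $-b_t$, and the second has slope at least $h_t$. So they cross once, at a point $\beta$, and $\beta$ is the unique minimizer.

Since $g_t$ is continuous and convex--concave and $I_t$ is compact, the minimax theorem gives
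\[
V_t(y,\cdot)^*(z)=\max_\mu\min_{x\ge y}\{z\mu+g_t(x,\mu)\}=\min_{x\ge y}G_t(x,z).
\]
Taking $y$ small shows that $W_t^*(z)=G_t(\beta,z)=r_t^*(\beta,z)$. For general $y$ the minimum is $r_t^*(\max(y,\beta),z)$. This is the first identity in (\ref{stop}), and the second follows from (\ref{cav}).
\end{proof}

The next lemma is the key step. It says that a randomization planned for period $t+1$ can be brought forward to period $t$, unless the support of $D_t$ prevents it.

\begin{lemma}\label{early}
Let $d$ be the largest maximizer of $u\mapsto zu+r_t(x,u)$ on $I_t$, and suppose $L_t<d<U_t$. Then $m_t(d)$ is an interior vertex of $V_{t+1}(x-d,\cdot)$.
\end{lemma}
\begin{proof}
Write $V=V_{t+1}$, $a=a_t$, $y=x-d$ and $\nu=m_t(d)$. If $a>0$, then $\nu$ is interior to $I_{t+1}$. So if the conclusion fails, either $a=0$ or $V(y,\cdot)$ is affine near $\nu$. In both cases, for small $\epsilon>0$,
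\[
V(y,\nu+a\epsilon)+V(y,\nu-a\epsilon)=2V(y,\nu).
\]
Submodularity gives
\begin{align*}
V(y-\epsilon,\nu+a\epsilon)+V(y,\nu)&\ge V(y,\nu+a\epsilon)+V(y-\epsilon,\nu),\\
V(y+\epsilon,\nu-a\epsilon)+V(y,\nu)&\ge V(y,\nu-a\epsilon)+V(y+\epsilon,\nu).
\end{align*}
Adding these and using convexity in $y$, we get $V(y-\epsilon,\nu+a\epsilon)+V(y+\epsilon,\nu-a\epsilon)\ge2V(y,\nu)$. That is, $r_t(x,d+\epsilon)+r_t(x,d-\epsilon)\ge2r_t(x,d)$. So $d+\epsilon$ is also a maximizer, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}, except its last sentence]
We first prove by backward induction that
\begin{equation}\label{ind}
\rho_{t,s}\le r_t\ \ (t\le s\le T),\qquad r_t^*=R_t,\qquad V_t(y,\cdot)=\cav\max\{W_t,\rho_t(y,\cdot)\}.
\end{equation}
Set $\rho_{t+1,t}(y,\cdot)=W_{t+1}$. Then for $t\le s\le T$,
\begin{equation}\label{shift}
\rho_{t,s}(x,d)=h_t(x-d)+\rho_{t+1,s}(x-d,m_t(d)).
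\end{equation}
The induction hypothesis and (\ref{stop}) give $\rho_{t+1,s}\le V_{t+1}$; for $t=T$ both sides vanish. Hence $\rho_{t,s}\le r_t$. It follows that $\rho_{t,s}\le\rho_t\le r_t$, that $\rho_t(x,\cdot)$ is upper semicontinuous, and that $R_t\le r_t^*$.

For the reverse inequality, let $d$ be the largest maximizer of $zu+r_t(x,u)$. It suffices to show that $r_t(x,d)=\rho_t(x,d)$. At an endpoint this is the definition. Otherwise Lemma \ref{early} shows that $\nu=m_t(d)$ is an interior vertex of $V_{t+1}(x-d,\cdot)$, and in particular $t<T$. By the last identity of (\ref{ind}) at $t+1$, we have $V_{t+1}(x-d,\nu)=\max_{t\le s\le T}\rho_{t+1,s}(x-d,\nu)$. Now (\ref{shift}) gives the claim. The last identity of (\ref{ind}) at $t$ follows from (\ref{stop}) and (\ref{cav}).

(a) The formulas follow from Lemma \ref{split}, (\ref{ind}) and (\ref{cav}). For the other assertions, suppose that $W_{t+1},\dots,W_{T+1}$ and each $V_{t+1}(\cdot,\nu)$ are piecewise linear. Then $\cG_t$ is finite. The functions $\hW_t$ and $\rho_{t,s}(x,\cdot)$ are affine between consecutive points of $\cG_t$, so the suprema are attained on $\cG_t$. By (\ref{G}), $G_t$ is a maximum of finitely many affine functions of $(x,z)$. Partial minimization and conjugation preserve polyhedral convexity, and finite infima of polyhedral functions are attained \cite[\S19]{Rock}. So $v_t$, $W_t$ and $V_t(\cdot,\mu)$ are piecewise linear, and the minima over $z$ are attained.

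(b) Let $z=-W_t'(\mu)$, so that $v_t(z)=z\mu+W_t(\mu)$. Then
\[
g_t(\beta_t(z),\mu)\le G_t(\beta_t(z),z)-z\mu=W_t(\mu).
\]
Thus $\chi_t(\mu)$ minimizes $g_t(\cdot,\mu)$, and by convexity $\max(y,\chi_t(\mu))$ attains $V_t(y,\mu)$. Since $G_t$ is submodular, its unique minimizer $\beta_t(z)$ is nondecreasing in $z$. So $\chi_t$ is a nondecreasing step function, and Lemma \ref{dp} applies.

(c) By (\ref{G}) and (a), the stated hull and $g_t(x,\cdot)$ have the same transform, so they coincide. The function $g_t(x,\cdot)$ equals $f_t(x,\cdot)$ at its vertices and is affine between them. So the conditional laws of $Q^*$ attain $g_t(x_t,\mu_t)$, and Lemma \ref{dp} applies.
\end{proof}

Under $Q^*$, $D_t$ is always a vertex of $g_t(x_t,\cdot)$. The last sentence of Theorem \ref{general} therefore follows from the next lemma.

\begin{lemma}\label{freeze}
Let $d$ be an interior vertex of $g_t(x,\cdot)$, and put $y=x-d$ and $\nu=m_t(d)$. Suppose $V_{t+1}(y,\nu)>W_{t+1}(\nu)$. Then $y>\chi_{t+1}(\nu)$, the point $\nu$ is an interior vertex of $g_{t+1}(y,\cdot)$, and $\nu<y$.
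\end{lemma}
\begin{proof}
The hypothesis forces $t<T$ and $y>0$. Hence $r_t\le f_t\le g_t$, with equality at $(x,d)$. For some $z$, the kink $d$ is the unique maximizer of $zu+g_t(x,u)$, and so also of $zu+r_t(x,u)$. By Lemma \ref{early}, $\nu$ is an interior vertex of $V_{t+1}(y,\cdot)$.

Near $\nu$ we have $V_{t+1}(y,\cdot)>W_{t+1}$. There $y>\chi_{t+1}$ and $V_{t+1}(y,\cdot)=g_{t+1}(y,\cdot)$, which proves the first two claims. By (\ref{stop}), $r_{t+1}(y,\nu)=V_{t+1}(y,\nu)>W_{t+1}(\nu)$. But $\nu\ge y$ would give $r_{t+1}(y,\nu)\le\hW_{t+1}(\nu)\le W_{t+1}(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mart}]
Endpoints are vertices. So for $d\in\{L,U\}$ and $t<T$, (\ref{stop}) gives $V_{t+1}(y,d)=\max\{W_{t+1}(d),r_{t+1}(y,d)\}$. By induction and (\ref{shift}), $\rho_t=\max_s\rho_{t,s}$ at the endpoints as well. Since $\rho_{t,s}(x,d)=H_{t,s}x-K_{t,s}d+W_{s+1}(d)$, we obtain
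\[
R_t(x,z)=\max_{t\le s\le T}\{H_{t,s}x+v_{s+1}(z-K_{t,s})\},\qquad \hW_t^*=v_{t+1}.
\]
A decreasing line meets a maximum of increasing lines at the smallest of the individual crossing points. This gives (\ref{beta}), and substituting into (\ref{root}) gives (\ref{rec}). The remaining claims follow from Theorem \ref{general}, because $L$ and $U$ are absorbing.
\end{proof}

\section{Proof of Theorems \ref{obs}--\ref{ar}}\label{secclosed}
\subsection{Proof of Theorem \ref{obs}}
Put $N_t=b_t+H_t$. For $\mu\in(0,U]$, define
\[
w_t(\mu)=H_t(d-\mu)+\frac\mu d\,\hW_t(d),\qquad\text{where }d=\min\{U,N_t\mu/H_t\}.
\]
We prove two statements by backward induction.
\begin{itemize}
\item[$(A_t)$] For $x\in[0,U]$, the function $g_t(x,\cdot)$ has no vertex in $(0,x)$.
\item[$(B_t)$] For $\mu\in(0,U]$, we have $W_t(\mu)=w_t(\mu)$, and the left tangent of $W_t$ at $\mu$ has intercept $H_t\chi_t(\mu)$.
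\end{itemize}
Statement $(A_T)$ holds because $f_T(x,\cdot)$ is convex. Since zero demand is absorbing, $f_t(x,0)=H_tx$ for $x\ge0$. Let $\iota(d)$ be the intercept of the left tangent of $\hW_t$ at $d$. It is zero for $t=T$. For $t<T$, $(B_{t+1})$ gives $\iota(d)=H_{t+1}\chi_{t+1}(a_td)\in[0,H_{t+1}U]$.

\emph{Step 1: $(A_{t+1})$ and $(B_{t+1})$ imply $(A_t)$.} Suppose $d\in(0,x)$ is a vertex. By Lemma \ref{freeze} and $(A_{t+1})$, we have $f_t(x,d)=h_t(x-d)+\hW_t(d)$. Put $d'=\min\{U,N_{t+1}d/H_{t+1}\}>d$. We claim that
\begin{equation}\label{chord}
\hW_t(d)\le H_{t+1}(d'-d)+\frac d{d'}\hW_t(d').
\end{equation}
If $d'=U$, this holds because $\hW_t$ lies below its tangent at $U$, and $\iota(U)\le H_{t+1}U$. If $d'<U$, then $(B_{t+1})$ gives $\hW_t(d)=a_tH_{t+1}(d'-d)+\frac d{d'}\hW_{t+1}(a_td')$, and we use $a_t\le1$ and $\hW_{t+1}\le W_{t+1}$.

Now $f_t(x,d')\ge h_t(x-d')+e_t(d'-x)_++\hW_t(d')$. Together with (\ref{chord}), this gives
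\[
\Big(1-\frac d{d'}\Big)f_t(x,0)+\frac d{d'}f_t(x,d')-f_t(x,d)\ \ge\ \frac{H_{t+1}(d'-d)(x-d')+e_td\,(d'-x)_+}{d'}.
\]
The right side is nonnegative, since $H_{t+1}(d'-d)\le b_{t+1}d\le e_td$ by (\ref{cond}). So $g_t(x,d)=f_t(x,d)$ lies on or below the chord of $g_t(x,\cdot)$ over $[0,d']$. By concavity $g_t(x,\cdot)$ is affine on $[0,d']$, a contradiction.

\emph{Step 2: $(A_t)$, with $(B_{t+1})$ if $t<T$, implies $(B_t)$.} Let $d=\min\{U,N_t\mu/H_t\}$. Since $b_t\mu\ge H_t(d-\mu)$, for every real $x$ we have
\begin{equation}\label{onestep}
\Big(1-\frac\mu d\Big)H_tx_++\frac\mu d\,b_t(d-x)_+\ge H_t(d-\mu).
\end{equation}
The law on $\{0,d\}$ with mean $\mu$ therefore shows that $W_t(\mu)\ge w_t(\mu)$.

Let $\ell$ be the left tangent of $w_t$ at $\mu$. We find $x\in[0,U]$ with $\ell(0)=H_tx$ and $\ell\ge g_t(x,\cdot)$. If $N_t\mu>H_tU$, take $x=U$. By $(A_t)$, $g_t(U,\cdot)$ is affine with endpoint values $H_tU$ and $\hW_t(U)$, so it equals $\ell$. Otherwise $w_t(u)=b_tu+\frac{H_t}{N_t}\hW_t(N_tu/H_t)$ for $u\le\mu$, and we take $x=\iota(d)/N_t$. Then
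\[
\ell(u)=b_t(u-x)+\iota(d)+\hW_t'(d)u .
\]
So $\ell(0)=H_tx=f_t(x,0)$, and $\ell(u)\ge b_t(u-x)+\hW_t(u)=f_t(x,u)$ for $u\ge x$. By $(A_t)$ these points include all vertices, so $\ell\ge g_t(x,\cdot)$.

It follows that $W_t(\mu)\le\ell(\mu)=w_t(\mu)$. Also, for $z=-W_t'(\mu)$ we have $G_t(x,z)\le\ell(0)=v_t(z)$, so $x=\beta_t(z)=\chi_t(\mu)$. This proves $(B_t)$.

\emph{Step 3: consequences.} Iterating the expressions for $\chi_t$ and $W_t$ in Step 2 gives (\ref{product}). The claim about $Q^*$ follows from $(A_t)$. Under the law with $D_s\in\{0,d_s\}$, the conditional mean in period $s$ equals $\nu_s$ with probability $m_{1,s}(\mu)/\nu_s$, and is zero otherwise. On that event, charge to period $s$ its backorder cost if $D_s=d_s$, and all remaining holding costs if $D_s=0$. No cost is charged twice. By (\ref{onestep}), every policy costs at least $W_1(\mu)$ against this law. This gives the saddle point.

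\emph{Step 4: the converse.} Let $t$ be the last index with $b_{t+1}>e_t$, and let $A=UH_{t+1}/N_{t+1}$. By $(B_{t+1})$ and concavity, $W_{t+1}(u)\le H_{t+1}(U-u)$, with equality on $[A,U]$. Take $\mu=(b_tA+h_tU)/e_t$. Under the law on $\{A,U\}$ with mean $\mu$, every $x$ has $\E C_t(x,D)\ge b_th_t(U-A)/e_t=h_t(U-\mu)$. Hence $W_t(\mu)\ge H_t(U-\mu)$.

On the other hand, $U-\mu=\frac{b_tb_{t+1}}{e_tN_{t+1}}U>\frac{b_t}{N_t}U$, so $d=N_t\mu/H_t<U$. The expression in (\ref{product}) is therefore
\[
w_t(\mu)\le H_t(d-\mu)+H_{t+1}(U-d)<H_t(U-\mu).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{low}}
The following lemma allows a general terminal function, which we will need again in Section \ref{secasym}. Let $\omega$ be uniform on $[0,1]$ and independent of the $B_t$.

\begin{lemma}\label{smooth}
Let $\psi$ be convex on $\R$ with slopes in $[L,U]$. Suppose that for all $t<T$ and $w\in\R$,
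\begin{equation}\label{smoothcond}
\E\psi'(w+e_t\omega+e_{t+1}B_{t+1})-\E\psi'(w+e_{t+1}\omega)\le L.
\end{equation}
Then the functions $\bar v_t(z)=\E\psi(z+\xi_t+\dots+\xi_T)$ satisfy (\ref{rec}), with $\bar v_{T+1}=\psi$.
\end{lemma}
\begin{proof}
Put $\bar\beta_t(z)=[\bar v_{t+1}(z+b_t)-\bar v_{t+1}(z-h_t)]/e_t=\E\bar v_{t+1}'(z-h_t+e_t\omega)$. Then
\begin{equation}\label{two}
\bar v_t(z)=\bar v_{t+1}(z+b_t)-b_t\bar\beta_t(z)=\bar v_{t+1}(z-h_t)+h_t\bar\beta_t(z).
\end{equation}
Apply (\ref{smoothcond}) with $w=z-h_t-h_{t+1}+\xi_{t+2}+\dots+\xi_T$ and take expectations. This gives $\bar\beta_{t+1}(z-h_t)\ge\bar\beta_t(z)-L$.

Let $x=\bar\beta_t(z)$. Iterating the second form of (\ref{two}), we get
\[
\bar v_t(z)\ge\sum_{r=t}^sh_r\big(x-(r-t)L\big)+\bar v_{s+1}(z-H_{t,s})\ge H_{t,s}x+\bar v_{s+1}(z-K_{t,s}).
\]
The last step uses $\sum_r(r-t)h_r=K_{t,s}-H_{t,s}$ and the fact that $\bar v_{s+1}$ has slope at least $L$. Average this inequality and the first form of (\ref{two}) with weights proportional to $b_t$ and $H_{t,s}$. The variable $x$ cancels, and $\bar v_t(z)$ is at least the $s$th term of (\ref{rec}). Equality holds for $s=t$.
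\end{proof}

Now take $\psi(z)=\max(Lz,Uz)$. With $u=-w$, the left side of (\ref{smoothcond}) is $U-L$ times
\[
\pr(e_t\omega+e_{t+1}B_{t+1}>u)-\pr(e_{t+1}\omega>u).
\]
This vanishes for $u\le0$, is convex on $[0,e_{t+1}]$, and is nonincreasing afterwards. So its maximum is at $u=e_{t+1}$, where it equals $1-b_{t+1}/\max(e_t,e_{t+1})$. Thus (\ref{condL}) implies $v_t=\bar v_t$, and (\ref{walk}) follows from (\ref{tail}).

For constant costs, $\xi_t+\dots+\xi_T$ is distributed as $(b+h)\Bin(n,q)-nh$. So $z=-W_t'(\mu)=nh-(b+h)k$, and
\[
\chi_t(\mu)=\bar\beta_t(z)=L+(U-L)\,\pr\big(\omega+\Bin(n-1,q)>k\big),
\]
which is the stated formula.

For necessity, suppose $L<hU/(b+2h)$. We have $v_T=\bar v_T$, with $v_T(h)=Uh$ and $v_T(-b)=-Lb$. At $t=T-1$ and $z=h-b$, the term $s=T$ of (\ref{rec}) exceeds the term $s=T-1$ by
\[
\Big(\frac{2h^2U}{b+2h}-bL\Big)-\frac{h^2U-b^2L}{b+h}=\frac{bh}{b+h}\Big(\frac{hU}{b+2h}-L\Big)>0.
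\]
Hence $v_{T-1}(h-b)>\bar v_{T-1}(h-b)$. The term $s=t$ of (\ref{rec}) always gives
\begin{equation}\label{first}
v_t(z)\ge\E v_{t+1}(z+\xi_t).
\end{equation}
So $v_t\ge\bar v_t$ for all $t$, and $v_1(z)>\bar v_1(z)$ at $z=(T-1)h-b$. Since $v_1=W_1^*$, some $\mu$ satisfies $W_1(\mu)>\bar v_1(z)-z\mu\ge(U-L)\cI_p(\xi_1+\dots+\xi_T)$. \qed

\subsection{Proof of Theorem \ref{ar}}
Write $e=1+b$ and $m(d)=ad+c$. Projecting each $x_t$ onto $[0,U]$ preserves feasibility and raises no cost, so we consider only levels in $[0,U]$. Adding $d$ to the undiscounted one-period cost changes the objective by a constant, and turns that cost into $x+e(d-x)_+$.

It suffices to find a bounded continuous function $\Omega$ on $(-\infty,U]\times[0,U]$ such that
\begin{equation}\label{bellman}
\Omega(y,d)=\gamma\min_{y_+\le x\le U}g(x,m(d)),
\end{equation}
with the minimum attained by the stated policy. Here $g(x,\cdot)=\cav f(x,\cdot)$ and
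\[
f(x,u)=x+e(u-x)_++\Omega(x-u,u).
\]
Indeed, the telescoping argument in the proof of Lemma \ref{dp} then applies, with a remainder of order $\gamma^n$ after $n$ periods.

\emph{Case 1: $\alpha U+ec\le U$.} Define
\[
\lambda(u)=\frac{U-\gamma bc-(1+(1-\gamma)b)u}{(1-\gamma)U+\gamma c}.
\]
Then $\lambda(U)=-b$ and $\lambda(0)=1+\gamma\lambda(c)$. The numerator of $\lambda(m(d))$ is $U-\alpha d-ec\ge0$. Let $\ell_0$ be the affine solution of $\ell_0(u)=eu+\gamma\ell_0(m(u))$. Put $\ell_x=\ell_0+x\lambda$ and $\Omega(y,d)=\gamma\ell_{y_+}(m(d))$.

The product $(x-u)_+\lambda(m(u))$ of two nonnegative, nonincreasing convex functions of $u$ is convex. So $f(x,\cdot)$ is convex. It agrees with $\ell_x$ at $0$ and at $U$, and therefore $g(x,\cdot)=\ell_x$. Since $\ell_x(m(d))$ is nondecreasing in $x$, (\ref{bellman}) holds with minimizer $y_+$.

\emph{Case 2: $\alpha U+ec>U$.} The affine function $\alpha d+ec-d$ has a positive minimum on $[0,U]$. So the $P_j$ decrease, and there is a last index $J$ with $P_J\ge0$. Since $P_{J+1}<0$, we have $P_J<ec$.

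Put $\sigma=\gamma a$, $X_j=\sigma^jP_j$ for $0\le j\le J$, and $X_{J+1}=X_J$. Let $\eta$ be the linear interpolation on $[X_J,U]$ of the values $\eta(X_j)=\sum_{i=0}^{j-1}\sigma^i$, $0\le j\le J$. For $x\in[X_J,U]$, define
\begin{gather*}
\Theta(x)=\frac{\gamma}{1-\gamma}\big(x+ec\,\eta(x)\big),\qquad \ell_x(u)=x+\Theta(x)+e\eta(x)u,\\
\Gamma(x,d)=\gamma\ell_x(m(d))=\Theta(x)+e\sigma\eta(x)d.
\end{gather*}
From $P_{j-1}=\alpha P_j+ec$ we obtain, for $1\le j\le J$,
\[
\Theta(X_{j-1})-\Theta(X_j)=eX_j,\qquad \Gamma(X_{j-1},d)-\Gamma(X_j,d)=e\sigma^j(P_j-d).
\]
So if $P_{k+1}\le d\le P_k$, then $\Gamma(\cdot,d)$ is nonincreasing up to $X_k$ and nondecreasing afterwards. Let $\Omega(y,d)$ be the minimum of $\Gamma(\cdot,d)$ on $[\max(y,X_J),U]$, and let $M(d)=\Omega(0,d)$.

We first show that $f(x,\cdot)\le\ell_x$ for $x\in[X_J,U]$. For $u\le x$ this follows from $\Omega(x-u,u)\le\Gamma(x,u)$ and $\sigma<1$. For $u\ge x$ we have $\ell_x(u)-f(x,u)=\Xi(x,u)-M(u)$, where
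\[
\Xi(x,u)=\Theta(x)+ex+e(\eta(x)-1)u.
\]
The function $\Xi$ is affine in $x$ between consecutive $X_j$. Also $\Xi(X_0,u)=\Gamma(X_0,u)+e(U-u)$, and $\Xi(X_j,u)=\Gamma(X_{j-1},u)$ for $1\le j\le J$. Hence $\Xi\ge M$, as required. The same formulas show that $f(x,u)=\ell_x(u)$ in the following cases:
\begin{enumerate}[(i)]
\item $u\in\{0,P_j\}$ and $x\in[X_{j+1},X_j]$, where $0\le j\le J$;
\item $u\in[P_{j+1},P_j]$ and $x=X_{j+1}$, where $0\le j<J$.
\end{enumerate}

Now fix $d$, put $\nu=m(d)$, and choose $i$ with $P_{i+1}<\nu\le P_i$. By (i), $g(x,\nu)=\ell_x(\nu)$ for all $x\ge X_{i+1}$. We claim that $g(x,\nu)\ge g(X_{i+1},\nu)$ for $x<X_{i+1}$. If $i<J$, the point mass at $\nu$ attains $g(X_{i+1},\nu)$ by (ii), and $f(x,\nu)$ has slope $-b$ for $x<X_{i+1}$. If $i=J$, the law on $\{0,P_J\}$ attains it by (i). Under that law $\E f(x,D)$ has slope $1-e\nu/P_J$ for $x<X_J$, which is negative because $e\nu\ge ec>P_J$. This proves the claim.

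Finally, suppose $P_{k+1}<d\le P_k$. If $k\ge1$, then $\nu\le\alpha d+ec\le P_{k-1}$. So in all cases $k\le i+1$, and $X_k\ge X_{i+1}$. Therefore $\max(y,X_k)$ attains the minimum in (\ref{bellman}), and the right side of (\ref{bellman}) is $\Gamma(\max(y,X_k),d)=\Omega(y,d)$. \qed

\section{Asymptotic analysis and proof of Theorem \ref{asym}}\label{secasym}
\begin{proof}[Proof of Theorem \ref{asym}]
We have $\Opt^T(L,U,\mu)=W_1(\mu)=\min_z\{v_1(z)-z\mu\}$. Let $\psi(z)=Lz+(U-L)z_+$. By (\ref{tail}),
\[
\inf_z\{\E\psi(z+X)-z\mu\}=(U-L)\cI_p(X)
\]
for every centered $X$. So it suffices to bound $v_1$. By (\ref{first}), $v_1(z)\ge\E\psi(z+S_T)$, which is the first inequality.

For the second, let $\tilde\psi(z)=\E\psi(z+\zeta)\ge\psi(z)$. Its derivative is Lipschitz with constant $(U-L)/\Lambda=L$. Since $\E[e_{t+1}B_{t+1}]=1$, the function $\tilde\psi$ satisfies (\ref{smoothcond}). The recursion (\ref{rec}) is monotone in its terminal function, so Lemma \ref{smooth} gives $v_1(z)\le\E\psi(z+S_T+\zeta)$. The third inequality follows from subadditivity and $\cI_p(\zeta)=\Lambda p(1-p)/2$.

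For the last assertion, put $u_n(z)=v_{T+1-n}(z)-Lz$, $\tilde u(z)=\tilde\psi(z)-Lz$ and $w=z+\Lambda/2$. Then $\tilde u(z)=Lw_+^2/2$ for $w\le\Lambda$, and $\tilde u(z)=(U-L)z+L(\Lambda-w)_+^2/2$ for $w\ge0$. By (\ref{first}) and Jensen's inequality, $u_n(z)\ge(U-L)z_+$. Hence
\begin{equation}\label{lower}
u_n(z)\ge\tilde u(z)-Lb^2/2
\end{equation}
for every $n$ if $w\le0$ or $w\ge\Lambda-b$.

We show by induction on $j\ge1$ that (\ref{lower}) holds when $w\ge\Lambda-jb$ and $n\ge\lceil\Lambda\rceil+j$. The case $j=1$ has just been proved, and we may assume $0<w<\Lambda-b$. Let $k=\lceil w\rceil\le n$, and use the term of (\ref{rec}) with $H_{t,s}=k$ and $K_{t,s}=k(k+1)/2$. Since $u_{n-k}\ge0$, the induction hypothesis gives
\[
u_n(z)\ge\frac k{b+k}\Big(u_{n-1}(z+b)-\frac{bL(k-1)}2\Big)\ge\frac{Lk\big((w+b)^2-b(k-1)\big)}{2(b+k)}-\frac{Lb^2}2 .
\]
This implies (\ref{lower}), because
\[
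k\big((w+b)^2-b(k-1)\big)-(b+k)w^2=b\big(k(b+1)-(k-w)^2\big)\ge0.
\]
Taking $j=\lceil\Lambda/b\rceil$, we see that (\ref{lower}) holds for $n=n_0$ and all $z$. Applying (\ref{first}) in the first $T-n_0$ periods gives $v_1(z)\ge\E\psi(z+S_{T-n_0}+\zeta)-Lb^2/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regimes}]
Each $\xi_t$ has variance $b$. By the central limit theorem and uniform integrability, the quantile function of $S_T/\sqrt{bT}$ converges to $\Phi^{-1}$ in $L^1$. So $\cI_p(S_T)/\sqrt{bT}\to\Phi'(\Phi^{-1}(p))$ uniformly in $p$. If $L\sqrt T\to\infty$, the additive term in Theorem \ref{asym} is $o(\sqrt T)$, which gives the third line.

In the second regime that term dominates the upper bound. Also $T\ge n_0$ eventually, and $\cI_p(S_{T-n_0}+\zeta)\ge\cI_p(\zeta)$ by Jensen's inequality. This gives the matching lower bound.

For the first regime we use
\[
\Opt^T(0,U-L,\mu-L)-LT^2\le\Opt^T(L,U,\mu)\le\Opt^T(0,U,\mu).
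\]
The right inequality holds because the set of laws is larger when $L=0$. For the left, a policy $x_t$ for the demands $D_t$ yields the feasible policy $x_t+(t-1)L$ for the demands $D_t-L$, at an extra cost of at most $tL$ in period $t$.

By Theorem \ref{obs}, $b\mu(\tau-1)\le\Opt^T(0,U,\mu)\le b\mu\tau$, where $\tau$ is the first $s$ with $\prod_{i\le s}(1+\frac b{T-i+1})>U/\mu$. At $s=\lfloor\theta T\rfloor$ with $0<\theta<1$, the product tends to $(1-\theta)^{-b}$. So $\tau/T\to1-(\mu/U)^{1/b}$. The same limit holds for the parameters $(U-L,\mu-L)$, since $L\to0$.
\end{proof}

\section{Conclusion}\label{secconc}
We solved the distributionally robust newsvendor problem for arbitrary positive costs, bounded supports and nondecreasing linear forecasts. One principle organizes the solution: away from the boundary of the support, worst-case demand follows its forecast while the manager is overstocked. Obsolescence and the random walk of the maximal variation problem are the two extreme cases.

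Several questions remain. Observation \ref{negative} shows that negative slopes need a solution of a different form, and we do not have one. Theorem \ref{general} solves the finite-horizon mean-reverting model, but our closed form for that model is limited to the infinite horizon. We have not determined the asymptotic constant when $LT$ tends to a small positive limit. Lead times, fixed ordering costs and higher-order autoregressions are outside our analysis.

\section{Technical Appendix}\label{secapp}
\subsection{Proof of Lemma \ref{dp}}
Suppose $V_{t+1}$ has the stated properties, as $V_{T+1}$ does. Then $f_t$ is continuous, and convex in $x$. By (\ref{cav}), $g_t$ is convex in $x$, and concave and continuous in $\mu$. It is continuous in $x$ uniformly in $\mu$, and hence jointly continuous.

For every $d\in I_t$, the function $f_t(\cdot,d)$ has slope $-b_t$ on $(-\infty,L_t]$ and slope at least $h_t$ on $[U_t,\infty)$. The same is then true of $g_t(\cdot,\mu)$. So its minimizers lie in $I_t$, and $V_t(y,\mu)=\min_{x\in I_t}g_t(\max(x,y),\mu)$. This gives continuity of $V_t$, concavity in $\mu$, and $V_t(y,\cdot)=W_t$ for $y\le L_t$. Convexity and monotonicity in $y$ follow from the definition. Also $g_t(x,\mu)\ge f_t(x,\mu)\ge\hW_t(\mu)$, so $W_t\ge\hW_t$.

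For every policy and every $Q\in\mathbf{LIN}$,
\[
\E_Q\big[C_t(x_t,D_t)+V_{t+1}(y_{t+1},\mu_{t+1})\mid D_{[t-1]}\big]\le g_t(x_t,\mu_t),
\]
with equality when the conditional law of $D_t$ is a maximizer in (\ref{cav}). Moreover $g_t(x_t,\mu_t)\ge V_t(y_t,\mu_t)$, with equality when $x_t$ is a minimizer. Summing over $t$ shows that a minimizing policy costs at most $V_1(x_0,\mu)$ under every $Q$. Against an arbitrary policy, choose a maximizer with at most two atoms at each history reached. This defines a finitely supported $Q\in\mathbf{LIN}$ under which the cost is at least $V_1(x_0,\mu)$. The remaining assertions follow. \qed

\subsection{Proof of Observation \ref{negative}}
Take $T=2$, $I_1=I_2=[0,1]$, all unit costs equal to $1$, and $x_0=1$. Let $m_1(d)=a(1-d)$, where $a=|a_1|$. Lemma \ref{dp} does not use the sign of $a_1$, and it shows that $x_1=1$ is optimal. For $x\in[0,1]$ we have $g_2(x,\nu)=x+\nu-2x\nu$. So, with $w=1-d$,
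\[
f_1(1,d)=w+\min\{w+aw-2aw^2,\ 1-aw\}.
\]
This is concave in $d$, and hence $V_1(1,\mu)=f_1(1,\mu)$. It is strictly concave for $\mu\in(\frac12,1)$, so for such $\mu$ the only maximizing law is $D_1=\mu$. The manager is then overstocked, since $V_2(w,aw)-W_2(aw)=w(1-2aw)>0$. She keeps $x_2=w\in(0,1)$, and the only maximizing law for $D_2$ is the nondegenerate law on $\{0,1\}$ with mean $aw$. \qed

\subsection{Proof of Observation \ref{hard}}
Take $[L,U]=[1,2]$, $\mu=3/2$, $x_0=0$ and positive integers $b_t=h_t$. By Theorem \ref{low} the value is $\cI_{1/2}(S)=\frac12\E|S|$, where $S=\sum_t\pm b_t$ has independent uniform signs. Computing $\E|S|$ is known to be hard \cite{GNR}, and the reduction is short. Appending one period with both unit costs equal to $1$ raises the value by $\frac12\pr(S=0)$. So two evaluations count the solutions of the \textsc{Partition} instance $(b_1,\dots,b_T)$. \qed

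\end{document}
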